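\documentclass[aps,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Ward Identities for Membranes from Unbroken Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The scattering of any number of massless bulk fields off a flat
M2-brane or D2-brane is studied without assuming gauge invariance. The Ward
identities of the unbroken rigid supersymmetry are shown to imply those of
three-form gauge transformations, diffeomorphisms and local supersymmetry, up
to exactly one tensor structure. Its coefficient is measured by a single
three-form amplitude. No expansion in the coupling or in derivatives is used.
For two particles the identities are solved explicitly, which gives the
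amplitude of the eleven dimensional three-form off the membrane.
\end{abstract}

\maketitle

Membranes form one of the most direct links between string theory and its
strong coupling limit. The type IIA theory is believed to grow an eleventh
dimension at large coupling \cite{witten}, and its D2-brane, which carries the
charge of the RR three-form \cite{pol}, then becomes the membrane of $D=11$
supergravity \cite{bst,townsend}. The two objects are under very different
degrees of control. Scattering off a D2-brane can be computed in conformal
field theory \cite{disk}, and the decoupling of pure gauge states in string
perturbation theory follows from BRST invariance \cite{brst}. No such tool is
available for the M2-brane. Nor can one appeal to Weinberg's argument
\cite{weinberg}, which obtains gauge invariance from the null rotations in the
little group. The brane breaks all of these, since the subgroup of
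$SO(1,2)\times SO(8)$ that fixes the momentum of an incident wave is the
compact group $SO(2)\times SO(7)$.

Ghosh and Maharana \cite{gm} verified the gauge Ward identity for the disk
amplitude of two RR three-forms off a D2-brane, and took it as indirect
evidence for the same identity in M-theory. They left open the extension to the
whole supergravity multiplet and the computation of the amplitude in eleven
dimensions. Gauge invariance has since been examined for disk amplitudes with
more external states \cite{higher}. The most extensive calculation known to us
is that of Compagnin and Schachner \cite{cs}, who treat up to four closed
strings on a D3-brane at order $\alpha'^2$ and test the gauge identities and the
supersymmetry identities separately. The latter, which go back to \cite{gpn},
were solved in the presence of a D3-brane by Lin, Shao, Wang and Yin
\cite{lswy}, and in empty eleven dimensional space by Sethi \cite{sethi}. In
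these solutions gauge invariance is an input: the amplitude is taken from the
start to be a function of physical states.

In this note we show that, for membranes, this input is almost entirely
redundant. We consider an arbitrary multilinear function of on-shell
polarization tensors, with any number of legs, and impose only the sixteen
rigid supersymmetries left unbroken by the brane. We find that it obeys all the
gauge Ward identities of the supergravity multiplet, apart from one possible
term which we determine. That term is absent precisely when one three-form
amplitude vanishes. The identity checked in \cite{gm} is therefore equivalent,
given supersymmetry, to all the others, and the equivalence holds at every
multiplicity, at any coupling, and in eleven as well as ten dimensions. We then
solve the identities for two particles and obtain the three-form amplitude off
the M2-brane.

Our starting point is an old observation: without auxiliary gauge components,
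supersymmetry closes on translations accompanied by field dependent gauge
transformations \cite{dwf}. This is also the reason that gauge anomalies induce
supersymmetry anomalies \cite{inr}. What is new here, to our knowledge, is the
passage from this fact to the identities on each separate leg, together with
the complete classification of the exceptions.

Let us first recall the free theory. The metric is mostly plus. The brane
extends along $x^\mu$, $\mu=0,1,2$, and $I=3,\dots,10$ labels the transverse
directions. The matrices $\Gamma_M$ are real, with
$\{\Gamma_M,\Gamma_N\}=2\eta_{MN}$; $\Gamma_0$ is antisymmetric, the others are
symmetric, and $\bar\epsilon=\epsilon^T\Gamma_0$. Brackets on indices have unit
weight. The unbroken supersymmetries have constant parameters obeying
\begin{equation}
\Gamma_{012}\,\epsilon=\epsilon,\qquad\hbox{equivalently}\qquad
\bar\epsilon\,\Gamma_{012}=\bar\epsilon .
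\label{unbroken}
\end{equation}
From now on $\epsilon$ denotes a commuting spinor of this kind. The D2-brane is
included by taking all momenta to have $k_{10}=0$, since the free type IIA
fields and their supersymmetry are obtained by dimensional reduction and
(\ref{unbroken}) is unchanged.

For a real null momentum $k$, let $W(k)=W_B\oplus W_F$ be the complex vector
space of all plane wave solutions $(h_{MN},C_{MNP},\psi_M)e^{ik\cdot x}$ of the
free field equations. No gauge condition is imposed. The subspace
$G(k)=G_B\oplus G_F$ of pure gauge waves consists of
\begin{equation}
(h,C)=g(\xi,\Lambda)\equiv\big(k_{(M}\xi_{N)},\;k\wedge\Lambda\big),\qquad
\psi_M=k_M\chi .
\end{equation}
Here $G_B$ has dimension $11+45=56$ and $G_F$ has dimension 32. The space of
physical states $V(k)=W/G$ has $128+128$ dimensions, so that $\dim W_B=184$.
The linearized transformations of $D=11$ supergravity \cite{cjs} define an
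operator $Q_\epsilon:(h,C,\psi)\mapsto(\hat h,\hat C,\hat\psi)$ on $W$:
\begin{align}
\hat h_{MN}&=\bar\epsilon\,\Gamma_{(M}\psi_{N)},\qquad
\hat C_{MNP}=-\tfrac32\,\bar\epsilon\,\Gamma_{[MN}\psi_{P]},\nonumber\\
\hat\psi_M&=-\tfrac i4\,\Gamma^{NP}k_Nh_{PM}\,\epsilon
+\tfrac i{288}\big(\Gamma_M{}^{NPQR}-8\delta_M^N\Gamma^{PQR}\big)F_{NPQR}\,\epsilon ,
\label{susy}
\end{align}
where $F=k\wedge C$. It maps $G$ into itself and annihilates $g(0,\Lambda)$.

By an amplitude we shall mean any multilinear function $\cA(w_1,\dots,w_L)$ of
waves $w_j\in W(k_j)$ which vanishes for an odd number of fermions. The momenta
are incoming, and only their components $k_{j\|}$ along the brane are
conserved. Our single assumption is the Ward identity of rigid supersymmetry,
\begin{equation}
\sum_{j=1}^L(-1)^{|w_1|+\dots+|w_{j-1}|}\,
\cA(w_1,\dots,Q_\epsilon w_j,\dots,w_L)=0 ,
\label{swi}
\end{equation}
for all $w_j\in W(k_j)$, where $|w|$ is the fermion number. We take $L\ge2$. We
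call the momenta generic if each has a nonzero transverse part and
\begin{equation}
\sum_j b_j\,k_{j\|}\neq0\qquad\hbox{whenever the }b_j\in\{0,1,2\}\hbox{ are not all equal.}
\label{generic}
\end{equation}
This excludes a set of measure zero. For $L=2$ the condition (\ref{generic}) is
automatic.

Equation (\ref{swi}) does have a solution that is not gauge invariant. Define
\begin{equation}
\varphi(h,C,\psi)=\tfrac12h^\mu{}_\mu+C_{012},
\label{phi}
\end{equation}
which is the part of the Lagrangian of a static membrane that is linear in the
bulk fields. From (\ref{susy}),
\begin{equation}
\varphi(Q_\epsilon w)=\tfrac12\,\bar\epsilon\,(1-\Gamma_{012})\Gamma^\mu\psi_\mu=0 .
\end{equation}
Hence $\varphi(w_1)\cdots\varphi(w_L)$ obeys (\ref{swi}), although $\varphi$
does not vanish on $k\wedge\Lambda$. We shall see that this is the only
exception.

We need the square of a supercharge. Put $K_M=\bar\epsilon\Gamma_M\epsilon$ and
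$\Omega_{MN}=\bar\epsilon\Gamma_{MN}\epsilon$. Condition (\ref{unbroken}) gives
\begin{equation}
K_I=0,\qquad\Omega_{\mu I}=0,\qquad
\Omega_{\mu\nu}=\varepsilon_{\mu\nu\rho}K^\rho,\qquad K^0=\epsilon^T\epsilon ,
\label{bil}
\end{equation}
with $\varepsilon_{012}=1$. By Lorentz covariance the vectors $K$ span the three
directions along the brane. On the bosons one has the standard algebra
\begin{equation}
4Q_\epsilon^2(h,C)=i(K\cdot k)\,(h,C)-i\,g\big(hK,\;\iota_KC+\tfrac12\,\Omega\cdot h\big),
\label{square}
\end{equation}
where $(hK)_M=h_{MN}K^N$, $\iota$ is the interior product, and
$(\Omega\cdot h)_{MN}=\Omega_M{}^Ph_{PN}-\Omega_N{}^Ph_{PM}$. To obtain
(\ref{square}) from (\ref{susy}), recall that for a commuting spinor only the
bilinears of rank 1, 2, 5 and their duals survive. In the first entry the flux
then drops out, and $\Gamma_M\Gamma^{NP}$ contributes its part of rank one. In
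the second entry the rank two part of $\Gamma_{MN}\Gamma^{PQ}$ gives the term in
$\Omega$, the rank one part of $\Gamma_{MN}\Gamma^{PQR}$ gives $i\,\iota_KF$,
and the two contributions of rank five cancel.

Suppose that $\lambda=K\cdot k\ne0$. On the physical bosons $4Q_\epsilon^2$
equals $i\lambda$. Thus $Q_\epsilon$ maps the 128 physical bosons bijectively
onto the 128 physical fermions, and
\begin{equation}
4Q_\epsilon^2=i\lambda\qquad\hbox{on }V(k).
\label{cliff}
\end{equation}
On $G_B$ the operator (\ref{square}) is triangular. It annihilates
$g(0,\Lambda)$, and it acts on the parameter $\xi$ as
$\xi\mapsto\frac i2[\lambda\xi-(K\cdot\xi)k]$. Its eigenvalues there are
$i\lambda/2$ and $0$. No other eigenvalue occurs on $G_F$, because $Q_\epsilon$
takes an eigenvector with nonzero eigenvalue to a nonzero bosonic eigenvector
with the same eigenvalue. Consequently $W$ is a sum of generalized eigenspaces,
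\begin{equation}
W=W^{(0)}\oplus W^{(1)}\oplus W^{(2)},\qquad G=W^{(1)}\oplus W^{(2)},
\end{equation}
where $4Q_\epsilon^2$ has the eigenvalue $i\lambda(1-b/2)$ on $W^{(b)}$.

Now choose $\epsilon$ so that $K$ is orthogonal to none of the finitely many
vectors in (\ref{generic}). These include each $k_{j\|}$. Applying (\ref{swi})
twice shows that $\cA$ is annihilated by the sum of $Q_\epsilon^2$ over the
legs. On $W_1^{(b_1)}\otimes\dots\otimes W_L^{(b_L)}$ this sum has the single
eigenvalue
\begin{equation}
\frac i4\sum_j\Big(1-\frac{b_j}2\Big)K\cdot k_j=-\frac i8\,K\cdot\sum_jb_jk_{j\|}.
\label{eigen}
\end{equation}
It is therefore invertible, and $\cA$ vanishes on this subspace, unless all the
$b_j$ are equal. In particular $\cA$ vanishes if one leg is pure gauge and
another leg lies in $W^{(0)}$.

To make use of the remaining supercharges, fix $j\neq1$. Let $\cN\subset W(k_j)$
be the set of waves $w$ such that $\cA$ vanishes whenever leg $j$ is $w$ and
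leg 1 is pure gauge, the other legs being arbitrary. This is a subspace, and it
is the sum of its bosonic and fermionic parts. It is invariant under every
$Q_\epsilon$, by (\ref{swi}) and the invariance of $G$. It contains $W^{(0)}$,
so that
\begin{equation}
\cN+G=W .
\label{span}
\end{equation}
The main step is to show that \emph{any such subspace contains the kernel of
$\varphi$}.

For a vector $u$ along the brane, let $D_u$ be the operator on the right of
(\ref{square}) with $K=u$, with $\Omega_{\mu\nu}=\varepsilon_{\mu\nu\rho}u^\rho$,
and with all other components of $\Omega$ equal to zero. Averaging
(\ref{square}) over the $Spin(8)$ orbit of $\epsilon$ removes $\Omega_{IJ}$ and
leaves the rest unchanged. Each $D_u$ is thus a linear combination of squares of
supercharges, and it preserves $\cN_B$. After a boost along the brane,
\begin{equation}
k=m\,(e_0+n),\qquad m\neq0 ,
\label{frame}
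\end{equation}
where $e_M$ are the coordinate vectors and $n$ is a transverse unit vector. Let
$E$ be the nine dimensional space orthogonal to $e_0$ and $n$. We identify
spatial vectors with one-forms. The physical bosons are represented by
traceless $h\in{\rm Sym}^2E$ and by $C\in\wedge^3E$.

First, for such $h$ and $C$ the 128 waves
\begin{equation}
(0,C),\qquad\Big(h,\;\frac1{2m}\,k\wedge(\Omega\cdot h)\Big),
\label{axial}
\end{equation}
with $\Omega=dx^1\wedge dx^2$, are eigenvectors of $D_{e_0}$ with eigenvalue
$-im$. On $G_B$ this operator has only the eigenvalues $0$ and $-im/2$. Hence
some polynomial in $D_{e_0}$ annihilates $G_B$ and fixes (\ref{axial}). By
(\ref{span}) these waves lie in $\cN$.

Second, apply $D_{e_1}$ and $D_{e_2}$ to (\ref{axial}). Since
$e_1\cdot k=e_2\cdot k=0$, we find that $\cN$ contains
\begin{equation}
g(0,\iota_{e_1}C),\quad g(0,\iota_{e_2}C),\quad
g\big(he_1,-\tfrac12dx^0\wedge he_2\big),\quad
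g\big(he_2,\tfrac12dx^0\wedge he_1\big).
\end{equation}
The first two give all $g(0,\Lambda)$ with $\Lambda\in\wedge^2E$ and
$\Lambda_{12}=0$, a space of dimension 35. In the last two take
$h=e_1v+ve_1$, $h=e_1e_1-vv$ and $h=e_2e_2-vv$, where $v\in E$ is a unit vector
orthogonal to $e_1$ and $e_2$. This gives $g(\xi,0)$ and $g(0,dx^0\wedge\xi)$
for all $\xi\in E$, which are 18 further dimensions. Moreover $D_{e_1}g(e_1,0)$
is a pure gauge wave with $\xi=-ik/2$, and so is independent of the previous
ones. We have now found $128+35+18+1=182$ independent elements of $\cN_B$. All
of them have $h^M{}_M=0$.

Third, consider $Q_{\epsilon'}Q_\epsilon(0,C)\in\cN$ with
$C=e_1\wedge e_2\wedge v$. Using $\Gamma^M\Gamma_M{}^{NPQR}=7\Gamma^{NPQR}$, the
trace of its metric component is
\begin{equation}
-\frac i{288}\,\bar\epsilon'\Gamma^{NPQR}\epsilon\,F_{NPQR}
=-\frac{im}{12}\,\bar\epsilon'(\Gamma_0+\Gamma_n)\Gamma_{12}\Gamma_v\,\epsilon
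=-\frac{im}{12}\,\epsilon'^T\Gamma_0\Gamma_n\Gamma_{12}\Gamma_v\,\epsilon .
\end{equation}
The term that was dropped anticommutes with $\Gamma_{012}$. The matrix that
remains is invertible and commutes with $\Gamma_{012}$, so the trace is nonzero
for suitable $\epsilon$ and $\epsilon'$. This supplies a 183rd element. Each of
the 183 is a sum of images of supercharges, and is therefore annihilated by
$\varphi$. On the other hand $\varphi(g(0,e_1\wedge e_2))=-m\neq0$. As
$\dim W_B=184$, the kernel of $\varphi$ in $W_B$ is contained in $\cN$.

Finally, $W_B$ is spanned by this kernel and $g(0,e_1\wedge e_2)$, and the
supercharges annihilate the latter wave. Hence $Q_\epsilon W_B\subset\cN$. In
particular $\cN$ contains $Q_\epsilon\,g(\xi,0)$ for every $\xi$, which is the
pure gauge gravitino with
\begin{equation}
\chi=-\tfrac i8\,\Gamma^{NP}k_N\xi_P\,\epsilon .
\end{equation}
For $\xi=e_0$ we get $\chi\propto\Gamma_n\Gamma_0\epsilon$, and these spinors
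fill the eigenspace $\Gamma_{012}=-1$. For $\xi=e_1$ we get
$\chi\propto(\Gamma_0+\Gamma_n)\Gamma_1\epsilon$, whose projections fill the
eigenspace $\Gamma_{012}=+1$. Thus $G_F\subset\cN$, and (\ref{span}) gives
$\cN_F=W_F$. This establishes the claim.

It follows that, when leg 1 is pure gauge, $\cA$ depends on each of the other
legs only through $\varphi$:
\begin{equation}
\cA(g,w_2,\dots,w_L)=a(g)\,\varphi(w_2)\cdots\varphi(w_L),\qquad g\in G(k_1),
\label{factor}
\end{equation}
for some linear function $a$. The same holds with any other leg in place of the
first. Choose pure gauge three-forms $\gamma_j=g(0,\Lambda_j)$ normalized by
$(k_j\wedge\Lambda_j)_{012}=1$, and put
\begin{equation}
\beta=\cA(\gamma_1,\dots,\gamma_L).
\label{beta}
\end{equation}
Then $a(g)=\cA(g,\gamma_2,\dots,\gamma_L)$. By (\ref{factor}) applied to leg 2,
this equals $\beta\varphi(g)$. We arrive at our main result.

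\emph{At generic momenta, every solution of the supersymmetry identity
(\ref{swi}) has the form}
\begin{equation}
\cA(w_1,\dots,w_L)=\cA_0(w_1,\dots,w_L)+\beta\,\varphi(w_1)\cdots\varphi(w_L),
\label{main}
\end{equation}
\emph{where $\cA_0$ obeys (\ref{swi}) and vanishes whenever any one leg is a pure
gauge three-form, graviton or gravitino, whatever the other legs may be. The
coefficient $\beta$ is given by (\ref{beta}), and (\ref{swi}) places no
restriction on it.}

Several consequences are immediate. The whole set of gauge identities, at a
given multiplicity, is equivalent to the one equation $\beta=0$. This equation
holds, for instance, if one leg of the pure three-form amplitude enters through
its field strength, as in \cite{gm}. For the D2-brane it then enforces the
identities of the metric, the $B$ field, the RR one-form and both gravitini.
Amplitudes with external fermions are gauge invariant on every leg even when
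$\beta\ne0$. Since (\ref{swi}) is linear, (\ref{main}) also holds separately at
each order of any expansion in which (\ref{swi}) does.

The exception disappears when the brane is excited in the process. A multiplet
of physical brane states of momentum $p$, on which $4Q_\epsilon^2=iK\cdot p$,
enters (\ref{eigen}) as one more leg, for which only $b=0$ occurs. Provided that
$\sum_jb_jk_{j\|}\ne0$ for every nonzero choice of the $b_j$, eq.~(\ref{eigen})
alone shows that the amplitude vanishes when any bulk leg is pure gauge.

Let us now turn to the process studied in \cite{gm}, with one incoming and one
outgoing particle, and take $\beta=0$. We use the frame (\ref{frame}) with
$m>0$. The outgoing momentum is $k'=m(e_0+n')$, where
$n'=n\cos\theta+e\sin\theta$ and $e$ is a transverse unit vector orthogonal to
$n$. The invariants are
\begin{equation}
s=-k_\|^2=m^2,\qquad t=-(k-k')^2=-2s(1-\cos\theta).
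\end{equation}
The amplitude is now an operator $\cT:V(k)\to V(k')$ that commutes with the
supercharges. By (\ref{bil}) and (\ref{cliff}) the rescaled operators
$q_\epsilon=(4i/m)^{1/2}Q_\epsilon$ obey $q_\epsilon^2=\epsilon^T\epsilon$. They
generate the Clifford algebra in sixteen dimensions, whose only irreducible
module has dimension 256. By Schur's lemma $\cT$ is unique up to a factor.

This uniqueness is not new in itself. It is visible in the disk amplitudes
\cite{disk} and in the D3-brane superamplitude \cite{lswy}, and Sanjurjo and
Zikopoulos \cite{sz} use the same argument for two D0-branes, together with a
rotation of the supercharges like the one below. Our aim is the explicit form of
the solution for the membrane.

Let $R(\theta)$ be the rotation in the $(n,e)$ plane that takes $k$ to $k'$. It
satisfies $Rq_\epsilon R^{-1}=q_{\exp(-\theta J)\epsilon}$, with
$J=\frac12\Gamma_n\Gamma_e$. If $\epsilon_\alpha$ is an orthonormal basis of
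solutions of (\ref{unbroken}), then the operator
\begin{equation}
\Sigma=\frac14\sum_\alpha q_{J\epsilon_\alpha}q_{\epsilon_\alpha}
=\frac im\sum_\alpha Q_{J\epsilon_\alpha}Q_{\epsilon_\alpha}
\end{equation}
on $V(k)$ obeys $[\Sigma,q_\epsilon]=q_{J\epsilon}$. Therefore
\begin{equation}
\cT=f(s,t)\,U,\qquad U=R(\theta)\,e^{\theta\Sigma}.
\label{two}
\end{equation}
We shall see that $f$ is the amplitude of a state which is invariant under
transverse rotations, so that these rotations make it a function of $s$ and $t$
alone. The operator $U$ is unitary, since $\Sigma$ is a real antisymmetric
bilinear in the hermitian supercharges.

The action of such bilinears on the supergraviton is familiar from light-cone
quantization \cite{lc}; we compute it directly in order to fix the signs. Let
$a,b,c,d$ be indices in $E$. For a $p$-form write
$\sla C=C_{M_1\dots M_p}\Gamma^{M_1\dots M_p}/p!$, and let $(\cdot,\cdot)$ be
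the contraction of two $p$-forms divided by $p!$. The flux term in (\ref{susy})
equals $\frac i{24}(3\sla F\Gamma_M-\Gamma_M\sla F)\epsilon$. For physical $h$
and $C$ this gives
\begin{equation}
\hat\psi_a=i\,\sla k\,Y_a\epsilon,\qquad
Y_a=-\tfrac14h_{ab}\Gamma_b+\tfrac1{24}\big(3\sla C\Gamma_a+\Gamma_a\sla C\big).
\end{equation}
The sum over $\alpha$ is a trace with the projector $P=\frac12(1+\Gamma_{012})$.
For any product $O$ of the matrices $\Gamma_a$ one has
\begin{equation}
\tr\big[P\,\Gamma_n\Gamma_e\Gamma_0\,\sla k\,O\big]=16m\,\langle\sla\omega\,O\rangle,\qquad
\langle O\rangle\equiv\tfrac1{32}\tr\big[(1-\Gamma_0\Gamma_n)O\big],
\end{equation}
where $\omega=e_1\wedge e_2\wedge e$. Thus $\Sigma(h,C)=(\tilde h,\tilde C)$, with
\begin{equation}
\tilde h_{ab}=-8\,\langle\sla\omega\,\Gamma_{(a}Y_{b)}\rangle,\qquad
\tilde C_{abc}=-12\,\langle\sla\omega\,\Gamma_{[ab}Y_{c]}\rangle .
\end{equation}
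Only the terms of rank zero and rank nine contribute to $\langle\cdots\rangle$.
Using $\langle\sla\omega\,\Gamma_{abc}\rangle=-\omega_{abc}$ and the fact that
$\frac12\{\Gamma_a,\sla C\}$ is the Clifford image of $\iota_aC$, we get
\begin{align}
\tilde h_{ab}&=2\,(\iota_{(a}\omega,\iota_{b)}C)-\tfrac23\,\delta_{ab}\,(\omega,C),\nonumber\\
\tilde C_{abc}&=-3\,\omega_{d[ab}h_{c]d}+(*_6C)_{abc}.
\label{sigma}
\end{align}
Here $E=E_3\oplus E_6$, with $E_3$ spanned by $e_1,e_2,e$. The operator $*_6$
acts only on the part of $C$ in $\wedge^3E_6$, by
$(*_6C)_{abc}=\frac16\varepsilon_{neabca'b'c'}C_{a'b'c'}$. The transverse
orientation is the one fixed by the charge of the brane,
$\varepsilon_{I_1\dots I_8}=-\frac1{32}\tr\Gamma_{012}\Gamma_{I_1\dots I_8}$.

It is easy to exponentiate (\ref{sigma}). Let $\Pi_3$ and $\Pi_6$ be the
projectors on the two subspaces, and let $h_*=\frac13(2\Pi_3-\Pi_6)$. For unit
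vectors $x\in E_3$ and $y\in E_6$, put $C^{xy}=\iota_x\omega\wedge y$ and
$h^{xy}=xy+yx$. All these states have unit norm
$\frac12h_{ab}h_{ab}+(C,C)$. Then $e^{\theta\Sigma}$ acts as
\begin{align}
\omega&\mapsto\omega\cos2\theta+h_*\sin2\theta,&
h_*&\mapsto h_*\cos2\theta-\omega\sin2\theta,\nonumber\\
C^{xy}&\mapsto C^{xy}\cos\theta+h^{xy}\sin\theta,&
h^{xy}&\mapsto h^{xy}\cos\theta-C^{xy}\sin\theta,\label{table}\\
C&\mapsto C\cos\theta+*_6C\,\sin\theta& &\hbox{for }C\in\wedge^3E_6 .\nonumber
\end{align}
It fixes the remaining 45 three-forms and 25 gravitons. Among the latter is
$h_\times=e_1e_2+e_2e_1$, which is also fixed by $R$. The function $f$ is
therefore the amplitude for $h_\times\to h_\times$.

The three-form amplitude can be put in covariant form. Let $C'$ be the complex
conjugate of the outgoing polarization, and let $F'=k'\wedge C'$. Write
$(F',F)_r$ for the part of $(F',F)$ in which exactly $r$ indices lie along the
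brane. Decompose $C=\sum_r(\sigma_r+e\wedge\tau_r)$, where $\sigma_r$ and
$\tau_r$ have $r$ indices along $e_1,e_2$ and the rest in $E_6$. Decompose $C'$
in the same way, with $Re$ in place of $e$. With $x_r=(\sigma'_r,\sigma_r)$,
$y_r=(\tau'_r,\tau_r)$ and $z=\cos\theta$, eq.~(\ref{table}) gives
\begin{equation}
(C',UC)=zx_0+y_0+x_1+zy_1+zx_2+(2z^2-1)y_2+\sin\theta\,(\sigma'_0,*_6\sigma_0).
\end{equation}
On the other hand, direct contraction gives
\begin{equation}
(F',F)_r=s\,\big(zx_r+y_r-x_{r-1}-zy_{r-1}\big),\qquad
(F',*_8F)=s\sin\theta\,(\sigma'_0,*_6\sigma_0),
\end{equation}
where $x_r=y_r=0$ outside $0\le r\le2$, and
$(*_8F)_{I_1\dots I_4}=\frac1{24}\varepsilon_{I_1\dots I_8}F_{I_5\dots I_8}$.
Comparing the two, and using $2sz=2s+t$, we obtain
\begin{equation}
\cT_{C\to C'}=\frac{f(s,t)}{s^2}\,\cK,\qquad
\cK=s\big[(F',F)_0+(F',*_8F)-(F',F)_2\big]-(2s+t)\,(F',F)_3 .
\label{K}
\end{equation}
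Both sides are gauge invariant, so this holds in any gauge. Notice that only the
self-dual part of the purely transverse flux contributes.

Equation (\ref{K}) can be tested against the string calculation. The disk
amplitude of \cite{gm} is a ratio of gamma functions multiplying
$(\hat s+\hat t)P_1+\hat sP_2$. Here $\hat s=-2s$ and $\hat t=-t/2$ are the
invariants used there, for incoming momenta. With $M=\Gamma^0\Gamma^1\Gamma^2$
and $\ell=0,\dots,9$, the two traces are
\begin{align}
P_1&=\tfrac14\tr[\sla FM\Gamma^\ell]\,\tr[\sla F'M\Gamma_\ell]=-256\,(F',F)_3,\nonumber\\
P_2&=\tfrac12\tr[\sla FM\Gamma^\ell\sla F'M\Gamma_\ell(1+\Gamma^{11})]
=64\big[(F',F)_0-(F',F)_2+2(F',F)_3\big],
\end{align}
where $\Gamma^{11}$ is the ten dimensional chirality matrix. For the second
trace, the part of $\sla F'M$ with $r$ parallel flux indices has rank $7-2r$, so
the sum over $\ell$ multiplies it by $4(1-r)$. Conjugation by $M$ gives a
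further $(-1)^r$. The term with $\Gamma^{11}$ vanishes, since it would need two
parallel and seven transverse flux indices out of eight. It follows that
\begin{equation}
(\hat s+\hat t)P_1+\hat sP_2=-128\,\cK .
\end{equation}
The term with $*_8$ is absent here, because an RR field has no component along
$x^{10}$. The tensor structure found on the disk is thus reproduced, and by
(\ref{two}) it receives no corrections in the string coupling.

We can also supply the eleven dimensional supergravity amplitude that was asked
for in \cite{gm}. The membrane solution \cite{ds} has the metric
$H^{-2/3}dx^\mu dx_\mu+H^{1/3}dx^Idx^I$, with
$-\nabla_\perp^2H=2\kappa^2T_2\,\delta^8(x_\perp)$. Here $T_2$ is the tension,
and the gravitational action is normalized by $1/2\kappa^2$. The mode $h_\times$
changes the shape of the $(x^1,x^2)$ plane at fixed area. It therefore obeys the
massless scalar equation, which in this background is
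$(\nabla_\perp^2+sH)\phi=0$ \cite{abs}. To first order in $\kappa^2T_2$, the
amplitude $f$ is the Fourier transform of $s(H-1)$, that is
$f=-2\kappa^2T_2\,s/t$. Hence, for canonically normalized three-forms,
\begin{equation}
\cT_{C\to C'}=-\frac{2\kappa^2T_2}{st}\,\cK
\label{tree}
\end{equation}
at this order. The scalar amplitude has no pole at $s=0$, but (\ref{tree}) has
the pole $2\kappa^2T_2(F',F)_3/s$. This gives an independent check. The membrane
action contains $-\frac12T_2(\partial X^I)^2\pm T_2X^I(dC)_{I012}$, and the
exchange of $X^I$ between two three-forms, each normalized with a factor
$\sqrt2\,\kappa$, gives just this pole with the same coefficient and sign.

Some of the consequences of (\ref{two}) do not depend on $f$ at all. By
(\ref{table}), an unpolarized three-form that is elastically scattered off the
M2-brane through an angle $\theta$ emerges as a graviton with probability
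\begin{equation}
\frac{18\sin^2\theta+\sin^22\theta}{84},
\label{prob}
\end{equation}
at every energy. Furthermore $U(k'',k')U(k',k)=U(k'',k)$, because both sides
commute with the supercharges and fix $h_\times$. If the states at different
directions $n$ are identified by means of $U$, the one-particle block of the
$S$-matrix becomes a scalar operator times the unit matrix on the 256
polarizations. All polarizations therefore have the same absorption cross
section, and the same differential elastic cross section when summed over final
states. The classical absorption results for the scalar mode \cite{abs} apply to
each of them. Relations of this kind are known for the extreme
Reissner-Nordstr\"om black hole \cite{rn}, and between certain modes of the
D3-brane \cite{clv}.

We close with a comment on what these results say about M-theory. We have not
constructed the quantum membrane, and (\ref{swi}) is an assumption about it. It
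is an assumption on covariant, un-gauge-fixed wave functions, and is stronger
than supersymmetry of the physical states alone. It involves, however, only
constant parameters and the free transformations (\ref{susy}). What
(\ref{main}) shows is that any covariant formulation which respects this rigid
symmetry can violate gauge invariance through only one tensor structure at each
multiplicity, and that subtracting this structure restores all the gauge
identities without disturbing supersymmetry. The dynamics of two-particle
scattering is then contained in the single function $f(s,t)$, which the Ward
identities leave free and which we have computed only at leading order. The
mixing angles in (\ref{table}) and the probability (\ref{prob}) require no
knowledge of it. They should provide a convenient test for a Matrix theory
\cite{bfss} calculation of scattering off the membrane.

\end{document}
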